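\documentclass[12pt]{amsart}
\usepackage{a4wide,amssymb,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{example}{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}

\title[On Littlewood multiples]{On Littlewood multiples of polynomials with small Mahler measure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Every integer polynomial with non-zero constant term and Mahler measure at most $1+10^{-6}$ is shown to divide a polynomial with all coefficients~$\pm1$.
Hence Lehmer's problem is equivalent to its restriction to the divisors of Littlewood polynomials.
We also obtain multiples with odd coefficients whose height is linear in the Mahler measure, and a partial answer to a question of Hare and Mossinghoff on Newman multiples.
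\end{abstract}

\maketitle

\section{Introduction}
This paper is concerned with the integer polynomials that have a multiple of the form
\[
\sum_{i=0}^{n-1} \varepsilon_i\, x^i \quad \mbox{with} \quad \varepsilon_0, \ldots, \varepsilon_{n-1} \in \{-1,1\}\,.
\]
Such a multiple is called a \emph{Littlewood polynomial} of length~$n$.
We ask whether it exists as soon as the Mahler measure lies below an absolute constant $\sigma > 1$.

Let us first review the situation when zero coefficients are permitted.
The \emph{Mahler measure} of $f = f_d x^d + \cdots + f_0 \in \Z[x]$, $f_0 f_d \ne 0$, is
\begin{equation} \label{e:M}
M(f) = |f_d| \prod_{|\alpha|>1} |\alpha| = |f_0| \prod_{|\alpha|<1} |\alpha|^{-1}\,,
\end{equation}
where $\alpha$ runs, here and below, through the roots of~$f$ with their multiplicities.
The \emph{height} of a polynomial is the largest modulus of its coefficients.
By results going back to Pathiaux~\cite{Pathiaux}, Mignotte~\cite{Mignotte}, and Bombieri and Vaaler~\cite{BV}, $f$~has a non-zero multiple of height at most~$M(f)$.
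Thus $M(f) < 2$ guarantees a multiple with coefficients in $\{-1,0,1\}$.
This is of interest for Lehmer's problem~\cite{Lehmer}, which asks whether the Mahler measures greater than~$1$ are bounded away from~$1$: it suffices to consider the divisors of polynomials of height~$1$.

These results come from the box principle, which produces the multiple as a difference of two polynomials and cannot prevent coefficients from vanishing.
Littlewood multiples have instead been studied by explicit constructions and by computation, see \cite{BH,Mossinghoff,DJ,DJS,IS2}.
Drungilas, Jankauskas and \v{S}iurys~\cite{DJS} showed that $x^4+x^3-x+1$, whose measure is about $1.883$, has no Littlewood multiple.
They also showed that the existence of Littlewood multiples is not preserved under products.
Borwein, Dobrowolski and Mossinghoff~\cite{BDM} solved Lehmer's problem for polynomials with odd coefficients and without cyclotomic factors, but their bound does not pass to arbitrary divisors of Littlewood polynomials.

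A \emph{Newman polynomial} has coefficients in $\{0,1\}$ and constant term~$1$.
Hare and Mossinghoff~\cite{HM} asked whether there is some $\sigma > 1$ such that every $f \in \Z[x]$ with $M(f) < \sigma$ and without non-negative real roots has a Newman multiple.
They treated negative Pisot numbers and certain negative Salem numbers, and upper bounds for~$\sigma$ are given in \cite{HM,DJS,IS1,IS2}.
As far as we know, no admissible value of~$\sigma$ has been established, either for Newman or for Littlewood polynomials.

We settle the question for Littlewood polynomials, with $\sigma = 1+10^{-6}$ (Theorem~\ref{t:main} and Corollary~\ref{c:Littlewood}).
The polynomial $f$ may be reducible, and it may have multiple roots or roots on the unit circle.
Up to finitely many exceptions, we also determine the lengths of its Littlewood multiples.
It is conjectured that only products of cyclotomic polynomials have such a small measure.
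Our theorem does not depend on this conjecture, and it shows that any exception already divides a Littlewood polynomial.
For arbitrary Mahler measure, the same method gives multiples with odd coefficients and height at most $107\,M(f)$, provided that $f_0 f_d$ is odd (Corollary~\ref{c:odd}).
This is best possible apart from the constant.

For Newman polynomials, we obtain a positive answer when the roots off the unit circle are not too close to~$1$ (Corollary~\ref{c:Newman}).
We do not remove this hypothesis.
Doing so would prove an open case of Lehmer's conjecture (Proposition~\ref{p:Salem}).

The proofs have two steps.
First we round real coefficients to integers in such a way that the remainder modulo~$f$ stays bounded.
The rounding errors are passed on to other coefficients by a filter, as in one-bit quantisation~\cite{Gunturk}.
To make the condition on~$M(f)$ independent of the degree, we use the splitting argument of Karingula and Lovett~\cite{KL}, which simplifies the proof of the Koml\'os conjecture by Guo, Fang and Lu~\cite{GFL}.
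(Related representations were obtained by Hare and Sidorov~\cite{HS} under a condition that depends on the dimension.)
Then a counting argument shows that the remainders of two independent roundings can be made to cancel exactly.
For Littlewood polynomials, the two roundings have to use disjoint sets of exponents.
Even and odd exponents, which serve a similar purpose in~\cite{EK}, do not work for all~$f$, and we obtain suitable sets from the theorem of Marcus, Spielman and Srivastava~\cite{MSS}.

\section{Rounding and cancellation} \label{sec:rounding}
The present section contains the two steps just described, in a form that covers all our applications.
We write $\|\cdot\|$ for Euclidean norms.

\begin{proposition} \label{p:round}
Let $R, \eta, a_1, \ldots, a_n > 0$, and let $v_1, \ldots, v_n \in \R^d$ satisfy
\[
v_k = r_k + \sum_{j<k} c_{kj}\, v_j \quad \mbox{with} \quad \|r_k\| \le R\,, \quad a_k \Big(\sum_{j<k} c_{kj}^2\Big)^{1/2} \le \frac{\eta}{50} \qquad (1 \le k \le n).
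\]
Suppose that numbers $e_n, \ldots, e_1$ are to be chosen in this order, with $e_k$ in a prescribed coset of $2a_k\Z$ which may depend on $e_{k+1}, \ldots, e_n$.
For any $y_1, \ldots, y_n \in \R$, this can be done in such a way that
\[
|e_k - y_k| < \tfrac{12}{5}\, a_k + \eta \quad (1 \le k \le n) \qquad \mbox{and} \qquad \Big\|\sum_{k=1}^n (e_k - y_k)\, v_k\Big\|_\infty < 120\, R\, \max_k a_k\,.
\]
\end{proposition}

The proposition rests on the next lemma.
Its proof is the splitting argument of \cite[Section~3]{KL}, applied to a density used in~\cite{GFL}, except that we retain an interval of choices at each step instead of a single sign.

\begin{lemma} \label{l:split}
Let $\Pi = \prod_{i=1}^m (-\eta_i, \eta_i)$, and let $w_1, \ldots, w_n \in \R^m$ satisfy $\sum_i w_{k,i}^2/\eta_i^2 \le (6\pi)^{-2}$ for all~$k$.
Then there are sets $K_0, \ldots, K_n \subseteq \R^m$, with $K_0 = \Pi$ and $0 \in K_n$, such that
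\[
\{s \in [-1,1] \mid z + s\, w_k \in K_{k-1}\}
\]
contains a closed interval of length $5/6$ whenever $1 \le k \le n$ and $z \in K_k$.
\end{lemma}

\begin{proof}
Consider the probability density $\psi(z) = \prod_i \eta_i^{-1} \cos^2 \frac{\pi z_i}{2\eta_i}$ on~$\Pi$, extended by~$0$.
With respect to~$\psi$, the functions $\partial_i \psi/\psi = -\frac{\pi}{\eta_i} \tan \frac{\pi z_i}{2\eta_i}$ are independent, with mean~$0$ and variance $\pi^2/\eta_i^2$.
By the Cauchy--Schwarz inequality, the derivative of~$\psi$ in direction~$w_k$ has $L^1$-norm at most~$1/6$, thus $\int |\psi(z+w_k) - \psi(z-w_k)|\, dz \le 1/3$.

We attach $\psi$ to the empty word and define, for $\omega \in \{0,1\}^{k-1}$,
\[
\psi_{\omega0}(z) = \tfrac12 \max\{\psi_\omega(z+w_k), \psi_\omega(z-w_k)\}\,, \quad
\psi_{\omega1}(z) = \tfrac12 \min\{\psi_\omega(z+w_k), \psi_\omega(z-w_k)\}\,.
\]
These functions are even, and $\int \psi_{\omega0} + \int \psi_{\omega1} = \int \psi_\omega$.
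Since
\[
|\max\{a,b\} - \max\{a',b'\}| + |\min\{a,b\} - \min\{a',b'\}| \le |a-a'| + |b-b'|\,,
\]
the sum of $\int |\psi_\omega(z+w) - \psi_\omega(z-w)|\, dz$ over $\omega \in \{0,1\}^k$ is non-increasing in~$k$, for each fixed~$w$.
From $\min\{a,b\} = (a+b-|a-b|)/2$, we get
\[
\theta_k := \sum_{\omega \in \{0,1\}^{k-1}} \int \psi_{\omega1} \ge \frac12 \Big(1 - \frac16\Big) = \frac{5}{12}\,.
\]
Let $C_k \subseteq \R^m \times \R^k$ be the convex hull of $\{(z,\omega) \mid \omega \in \{0,1\}^k,\, \psi_\omega(z) > 0\}$, and put $K_k = \{z \mid (z, \theta_1, \ldots, \theta_k) \in C_k\}$.
Then $K_0 = \Pi$.
By evenness, $(0,\omega) \in C_n$ for all $\omega \in \{0,1\}^n$ with $\psi_\omega \ne 0$.
Averaging these points with the weights $\int \psi_\omega$ gives $0 \in K_n$.

Now let $z \in K_k$, and write $(z, \theta_1, \ldots, \theta_k)$ as a convex combination $\sum_\nu \lambda_\nu\, (z_\nu, \omega_\nu, b_\nu)$ with $b_\nu \in \{0,1\}$ and $\psi_{\omega_\nu b_\nu}(z_\nu) > 0$.
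If $b_\nu = 0$, then $(z_\nu + \sigma_\nu w_k, \omega_\nu) \in C_{k-1}$ for some sign~$\sigma_\nu$.
If $b_\nu = 1$, then both signs are possible, hence $(z_\nu + \mu w_k, \omega_\nu) \in C_{k-1}$ for all $\mu \in [-1,1]$.
The indices of the second kind have total weight~$\theta_k$.
With $c = \sum_{b_\nu=0} \lambda_\nu \sigma_\nu$, we have therefore $z + s w_k \in K_{k-1}$ for all $s \in [c-\theta_k, c+\theta_k]$, and $|c| \le 1-\theta_k$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:round}]
Let $\Lambda = 120\, R \max_k a_k$, $\Pi = (-\Lambda, \Lambda)^d \times (-\eta,\eta)^n$, and
\[
u_k = (r_k, c_{k1}, \ldots, c_{k,k-1}, 0, \ldots, 0) \in \R^d \times \R^n\,.
\]
Lemma~\ref{l:split} applies to $w_k = \frac{12}{5} a_k u_k$ because $\frac{12}{5} (120^{-2} + 50^{-2})^{1/2} = 0.052 < \frac{1}{6\pi}$.

We start from $z_n = 0$.
Suppose that $z_k = \sum_{l>k} s_l u_l \in K_k$ has been constructed, and let $t_k = \sum_{l>k} s_l c_{lk}$.
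The numbers~$s$ with $|s| \le \frac{12}{5} a_k$ and $z_k + s u_k \in K_{k-1}$ include a closed interval of length~$2a_k$.
Among them, we can thus choose~$s_k$ such that $e_k = y_k + s_k - t_k$ lies in the prescribed coset.
We set $z_{k-1} = z_k + s_k u_k$.

At the end, we have $z_0 = (\sum_k s_k r_k, t_1, \ldots, t_n) \in \Pi$.
This shows that $|t_k| < \eta$, which gives the first inequality.
The second one follows from
\[
\sum_k (e_k - y_k)\, v_k = \sum_k s_k v_k - \sum_j t_j v_j = \sum_k s_k r_k\,. \qedhere
\]
\end{proof}

For the rest of the paper, $f$~has degree $d \ge 1$ and $f_0 \ne 0$.
Let $V = \R[x]/(f)$, with coordinates taken in the basis $1, x, \ldots, x^{d-1}$.
As $x$ is invertible in~$V$, every Laurent polynomial defines an element of~$V$.
It is convenient to multiply polynomials of degree less than~$n$ by $x^{-\lfloor n/2\rfloor}$, so that their exponents lie in
\[
I_n = \{0, 1, \ldots, n-1\} - \lfloor n/2 \rfloor\,.
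\]
For a finite set $T \subseteq \Z$ and $\tau > 0$, let $Z(T,\tau) = \big\{\sum_{i\in T} y_i x^i \mid |y_i| \le \tau\big\} \subseteq V$.

Let $(c_i)_{i\ge1}$ be an exponentially decaying real sequence and $g(z) = 1 - \sum_{i\ge1} c_i z^i$.
We call $(c_i)$ a \emph{right relation} if $g$ vanishes at $1/\alpha$ for all roots with $|\alpha| \ge 1$, and a \emph{left relation} if $g$ vanishes at~$\alpha$ for all roots with $|\alpha| \le 1$.
In both cases, the order of vanishing has to be at least the multiplicity of~$\alpha$.
A set $S \subseteq \Z$ is \emph{ample} if one can attach to each $k \in \Z$
\begin{itemize}
\item a right relation with $c_i = 0$ whenever $k-i \notin S$, and
\item a left relation with $c_i = 0$ whenever $k+i \notin S$,
\end{itemize}
such that $|c_i| \le C \rho^i$ for some $C > 0$ and $\rho < 1$ not depending on~$k$.

\begin{lemma} \label{l:ample}
Let $S$ be ample.
\begin{enumerate}
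\item There is some $R > 0$ such that, for all $k, t \in \Z$,
\[
\Big\|x^{k-t} - \sum_{i=1}^{k-t} c_i\, x^{k-i-t}\Big\| \le R \quad \mbox{if}\ k \ge t\,, \qquad
\Big\|x^{k-t} - \sum_{i=1}^{t-k} c_i\, x^{k+i-t}\Big\| \le R \quad \mbox{if}\ k < t\,,
\]
where $(c_i)$ is the right, respectively left, relation attached to~$k$.
\item For any finite set $H \subseteq \Z$ and any $\tau > 0$, each bounded subset of~$V$ is contained in $Z((S \cap I_n) \setminus H, \tau)$ for all sufficiently large~$n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $V = V_+ \oplus V_-$, where the ideals $V_+$ and $V_-$ correspond to the roots with $|\alpha| \ge 1$ and $|\alpha| < 1$.
For $j \ge 0$, the component of $x^j$ in $V_-$ decays exponentially, and the component of $x^{-j}$ in $V_+$ is $O(1+j^d)$.
A right relation satisfies $g(x^{-1}) = 0$ in~$V_+$.
Hence the first vector in~(1) has the same component in $V_+$ as $\sum_{i>k-t} c_i x^{k-i-t}$, which is bounded.
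Its component in $V_-$ is bounded as well.
For the second vector, exchange the roles of $x$ and~$x^{-1}$.

For~(2), suppose that a linear form~$\lambda$ on~$V$ satisfies $\sum_{i\in S} |\lambda(x^i)| < \infty$.
Let $\lambda_+$ be the composition of~$\lambda$ with the projection on~$V_+$.
Then $\lambda_+(x^i) \to 0$ as $i \to +\infty$ in~$S$.
Since $\lambda_+(x^k) = \sum_i c_i \lambda_+(x^{k-i})$ involves only exponents in~$S$ on the right, the bounds above give $\lambda_+(x^k) \to 0$ as $k \to +\infty$ in~$\Z$.
A linear recurrence sequence that tends to~$0$ and has no characteristic root in the open unit disc is zero, thus $\lambda$ vanishes on~$V_+$.
The left relations deal in the same way with the roots of modulus at most~$1$, hence $\lambda = 0$.

Therefore, the support function $\tau \sum_{i \in (S\cap I_n)\setminus H} |\lambda(x^i)|$ of the set in~(2) increases to infinity for every $\lambda \ne 0$.
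By compactness, it does so uniformly on the unit sphere.
\end{proof}

The last lemma of this section turns bounded errors into exact equalities.
It is essential that $J$ depends neither on the lattice nor on the convex body.

\begin{lemma} \label{l:cancel}
Let $d, s, \ell \ge 1$, $m = (2s+1)^\ell$ and $J = 2 \cdot 13^d\, \ell\, m^2$.
Let $\Gamma \subseteq \R^d$ be a lattice, $\Omega = -\Omega$ a compact convex set with non-empty interior, and $N = \#(\Gamma \cap \frac12\Omega)$.
For $1 \le j \le J$, let $G_j$ be a family of at most $s$ elements of~$\Gamma$, let $E_j$ be the set of sums of its subfamilies, and let $D_j$ be the set of sums of at most $\ell$ terms $\pm\gamma$ with $\gamma \in G_j$.
Suppose that $E = E_1 + \cdots + E_J \subseteq \Omega$ and $D_j \subseteq \frac12\Omega$ for all~$j$.

If $X, Y \subseteq \Gamma$ satisfy $\Gamma \cap \Omega \subseteq X + D_j$ and $\Gamma \cap \Omega \subseteq Y + D_j$ for all~$j$, then at least $N/(2m)$ elements of~$Y$ lie in $-(X+E)$.
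In particular, $0 \in X+Y+E$.
\end{lemma}

\begin{proof}
Take a maximal subset of $\Gamma \cap 3\Omega$ in which no two points differ by an element of~$\frac12\Omega$.
The corresponding translates of $\frac14\Omega$ are disjoint and lie in $\frac{13}{4}\Omega$, so there are at most $13^d$ of them.
By maximality, $\#(\Gamma \cap 3\Omega) \le 13^d N$.

Let $X_0 = X \cap 2\Omega$ and $X_j = X_{j-1} + E_j$.
These sets increase and lie in $\Gamma \cap 3\Omega$.
Hence there is some~$j$ with $\#(X_j \setminus X_{j-1}) \le \kappa := 13^d N/J$.
Put $X' = X_{j-1} \subseteq X+E$.
For $\gamma \in G_j$, we have
\[
\#\big((X'-\gamma) \setminus X'\big) = \#\big((X'+\gamma) \setminus X'\big) \le \kappa\,,
\]
thus $\#((X'+\delta) \setminus X') \le \ell\kappa$ for all $\delta \in D_j$.
Since $\Gamma \cap \Omega \subseteq X_0 + D_j \subseteq X' + D_j$ and $\#D_j \le m$, at most $m \ell \kappa = N/(2m)$ points of $\Gamma \cap \Omega$ are outside~$X'$.
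On the other hand, $\Gamma \cap \frac12\Omega \subseteq (Y \cap \Omega) + D_j$ gives $\#(Y \cap \Omega) \ge N/m$.
As $\Omega$ is symmetric, the lemma follows.
\end{proof}

\section{Multiples with odd coefficients} \label{sec:odd}
We begin with polynomials of arbitrary Mahler measure.
This case is simpler than that of Littlewood multiples because the two roundings can use the same exponents.

\begin{theorem} \label{t:odd}
Let $f \in \Z[x]$ be primitive with $f(0) \ne 0$, and let $n$ be sufficiently large.
For every multiple $p \in \Z[x]$ of~$f$ of degree less than~$n$, there is a multiple $P \in \Z[x]$ of~$f$ of degree less than~$n$ such that $P \equiv p \pmod 2$ and $P$ has height at most $107\, M(f)$.
\end{theorem}

The Mahler measure enters through the following relations.

\begin{lemma} \label{l:relation}
There is a right relation with $|f_d|\, (\sum_i c_i^2)^{1/2} \le M(f)$, and there is a left relation with $|f_0|\, (\sum_i c_i^2)^{1/2} \le M(f)$.
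In particular, $\Z$ is ample.
\end{lemma}

\begin{proof}
For $0 < \rho < 1$, the function
\[
g(z) = \prod_{|\alpha|>1} \frac{1-\alpha z}{1-z/\overline{\alpha}} \ \prod_{|\alpha|=1} \frac{1-\alpha z}{1-\rho\alpha z}
\]
defines a right relation.
On the unit circle, a factor of the first kind has modulus~$|\alpha|$, and a factor of the second kind has modulus at most $2/(1+\rho)$.
If $\rho$ is close to~$1$, then Parseval's identity and~\eqref{e:M} give $1 + \sum_i c_i^2 \le 1 + (M(f)/f_d)^2$.
A left relation is obtained in the same way from $x^d f(1/x)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:odd}]
Write $M = M(f)$ and $I = I_n$.
We identify $e \in \Z^I$ with $\sum_{i\in I} e_i x^i$, and regard $p$ as an element of~$\Z^I$.
The image~$\Gamma$ of $\Z^I$ in~$V$ is a lattice, since it is finitely generated and its elements have rational coordinates.
Let $\Omega = Z(I, \frac{1}{20})$, and let $X \subseteq \Gamma$ be the image of
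\[
\big\{\tfrac12 (e-p) \mid e \in \Z^I,\ e \equiv p \ (\mathrm{mod}\ 2),\ |e_i| \le \tfrac{105}{2} M\ \mbox{for all}\ i\big\}\,.
\]
Define $Y$ in the same way, with $0$ in place of~$p$.
Let $R$ be given by Lemma~\ref{l:ample} for the relations of Lemma~\ref{l:relation}, and let $D$ be the set of elements of~$V$ whose coordinates are integers of modulus at most $60RM$.
We claim that
\begin{equation} \label{e:net}
\Gamma \cap \Omega \subseteq X + x^t D \qquad \mbox{whenever} \quad \{t, \ldots, t+d-1\} \subseteq I\,.
\end{equation}

Let $\gamma \in \Gamma \cap \Omega$ be the image of $q \in \Z^I$, and write $2\gamma = \sum_{i\in I} y_i x^i$ with $|y_i| \le \frac{1}{10}$.
We look for $e \equiv p \pmod 2$ such that $u = \frac12(e-p) - q$ can be reduced modulo~$f$ to an integer combination of $x^t, \ldots, x^{t+d-1}$.
The terms with exponent $i \ge t+d$ are removed in decreasing order, by subtracting integer multiples of $x^{i-d} f$.
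This is possible if each of these $u_i$ lies in a certain class modulo~$f_d$, which depends only on the $u_j$ with $j > i$.
The terms with $i < t$ are removed in increasing order, by subtracting integer multiples of $x^i f$.
This requires $u_i$ to lie in a class modulo~$f_0$ that depends only on the $u_j$ with $j < i$.
Thus $e_i$ has to lie in a coset of $2a_i\Z$, where $a_i = |f_d|$ for $i \ge t+d$, $a_i = |f_0|$ for $i < t$, and $a_i = 1$ otherwise.

Order the vectors $x^{i-t}$, $i \in I$, by increasing $|i-t|$.
By Lemmas~\ref{l:ample} and~\ref{l:relation}, Proposition~\ref{p:round} applies to them with $\eta = 50M$.
Since $a_i \le M$, it provides $e$ with $|e_i| \le \frac{105}{2} M$ such that the coordinates of $\sum_i (e_i-y_i) x^{i-t}$ have modulus less than $120RM$.
As $p = 0$ in~$V$, this vector equals $2x^{-t}u$.
Hence $u \in x^t D$ in~$V$, which proves~\eqref{e:net}.
The same inclusion holds for~$Y$.

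Now take $s = d$, $\ell = \lceil 60RMd \rceil$, $J$ as in Lemma~\ref{l:cancel}, and $G_j = (x^{jd}, \ldots, x^{jd+d-1})$, so that $x^{jd} D \subseteq D_j$.
These data do not depend on~$n$.
By Lemma~\ref{l:ample}\,(2) and~\eqref{e:net}, the hypotheses of Lemma~\ref{l:cancel} are satisfied for large~$n$.
We obtain $e, e', \chi \in \Z^I$ with
\[
e \equiv p\,, \quad e' \equiv 0 \pmod 2\,, \qquad |e_i|, |e'_i| \le \tfrac{105}{2} M\,, \qquad \chi_i \in \{0,1\}\,,
\]
such that $P = e + e' + 2\chi$ vanishes in~$V$.
By Gauss's lemma, $x^{\lfloor n/2 \rfloor} P$ is divisible by~$f$ in~$\Z[x]$.
Its height is at most $105M + 2 \le 107M$.
\end{proof}

If $f_0 f_d$ is odd, then $x$ is a unit in the finite ring $\mathbb{F}_2[x]/((x-1)f)$.
Therefore,
\begin{equation} \label{e:mod2}
f \ \mbox{divides}\ 1 + x + \cdots + x^{n-1} \ \mbox{in}\ \mathbb{F}_2[x]
\end{equation}
exactly when $n$ is a multiple of the order of this unit.
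Lifting the quotient to $\Z[x]$ gives a multiple~$p$ of~$f$ of degree $n-1$ with odd coefficients.
Applying Theorem~\ref{t:odd} to the primitive part of~$f$, and multiplying by the content, we get the next statement.

\begin{corollary} \label{c:odd}
Every $f \in \Z[x]$ with odd leading and constant coefficients has a multiple of height at most $107\, M(f)$ all of whose coefficients are odd.
\end{corollary}

The condition on $f_0 f_d$ is clearly necessary.
The polynomials $x-m$, with $m$ odd, show that the factor $107$ cannot be replaced by a number less than~$1$.

\begin{example}
Let $f$ be the $m$-th power of $x^{10}+x^9-x^7-x^6-x^5-x^4-x^3+x+1$, Lehmer's polynomial.
If the quotient in~\eqref{e:mod2} is lifted with coefficients $0$ and~$1$, then the immediate bound for the height of~$p$ is $\sum_i |f_i|$, which is at least~$3^m$.
Corollary~\ref{c:odd} gives a multiple with odd coefficients of modulus at most $107 \cdot 1.1763^m$.
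\end{example}

\section{Littlewood and Newman multiples} \label{sec:Littlewood}
We come to the coefficients $\pm1$.
In order to treat Littlewood and Newman multiples together, we prescribe an arbitrary remainder modulo~$f$, subject to a parity condition and a size condition.

\begin{theorem} \label{t:main}
Let $f \in \Z[x]$ with $f(0) \ne 0$ and $M(f) \le 1 + 10^{-6}$, and let $n$ be sufficiently large.
Let $p \in \Z[x]$ have degree $n-1$ and odd coefficients, and suppose that
\[
p \equiv \sum_{i=0}^{n-1} y_i\, x^i \pmod{f\,\R[x]} \quad \mbox{for some} \quad y_0, \ldots, y_{n-1} \in \big[\tfrac{-1}{20}, \tfrac{1}{20}\big]\,.
\]
Then $p$ is congruent modulo~$f$ to at least two Littlewood polynomials of length~$n$.
\end{theorem}

Here $|f_0| = |f_d| = 1$ by~\eqref{e:M}.
Hence $\Gamma = \Z[x]/(f)$ is the lattice of points of~$V$ with integer coordinates, and $x\Gamma = \Gamma$.
The place of Lemma~\ref{l:relation} is taken by the following lemma.

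\begin{lemma} \label{l:partition}
Let $f$ be as in Theorem~\ref{t:main}.
Then there are $\rho < 1$ and a partition of~$\Z$ into two ample sets $S_0$, $S_1$, all of whose attached relations satisfy $\sum_i c_i^2 \rho^{-2i} \le 250^{-2}$.
\end{lemma}

\begin{proof}
We use \cite[Corollary~1.5]{MSS} in the following form.
If vectors~$u_i$, $i \in \Z$, of a Hilbert space satisfy $\|u_i\| \le \delta$ and $\sum_i |\langle h, u_i\rangle|^2 \le B^2 \|h\|^2$ for all~$h$, then there is a partition $\Z = S_0 \cup S_1$ with
\begin{equation} \label{e:MSS}
\sum_{i\in S_\nu} |\langle h, u_i\rangle|^2 \le \big(B/\sqrt2 + \delta\big)^2\, \|h\|^2 \qquad \mbox{for all $h$ and $\nu \in \{0,1\}$}.
\end{equation}
The cited statement concerns finite families in finite dimension with $\sum_i u_i u_i^* = B^2 \mathrm{Id}$.
A finite family satisfying only the inequality can be completed to such a family in its span by adding short vectors, and the infinite case follows by compactness of~$\{0,1\}^\Z$.

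Let $\Theta$ be the finite Blaschke product whose zeros are the numbers $\rho/\alpha$ with $|\alpha| \ge 1$ and $\rho\alpha$ with $|\alpha| \le 1$, normalised by $b = \Theta(0) > 0$.
It has real coefficients.
As $\rho \to 1$, we have $b \to M(f)^{-2} > 1 - 2 \cdot 10^{-6}$.
Fix $\rho < 1$ such that $b \ge 1 - 2 \cdot 10^{-6}$.
We work in $L^2$ of the unit circle with normalised measure, and denote the Hardy space by~$H^2$.
Let
\[
\varphi = \frac{\Theta-1}{1 - \frac{9}{10}\overline{\Theta}} = \Theta - \frac{1}{10 - 9\overline{\Theta}}\,.
\]
Since $|\Theta| = 1$ on the circle, we have $|\varphi| \le \frac{20}{19}$ and $\|\varphi\| \le 10\, \|\Theta-1\| = 10 \sqrt{2-2b} \le \frac{1}{50}$.
Apply~\eqref{e:MSS} to $u_i = z^i \overline{\varphi}$.
With $P_S$ denoting the projection on the frequencies in~$S$, we get
\begin{equation} \label{e:paving}
\|P_S (\varphi h)\| \le \tfrac45\, \|h\| \qquad (h \in L^2)
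\end{equation}
for $S = S_0$ and $S = S_1$.
The squared norm of $h \mapsto P_S(\varphi h)$ is the norm of the matrix whose entry at $(i,j) \in S^2$ is the $(i-j)$-th Fourier coefficient of~$|\varphi|^2$.
This coefficient depends only on $|i-j|$.
Therefore, \eqref{e:paving} also holds for all translates of $\pm S_0$ and~$\pm S_1$.

Let $w = \sum_{i\ge0} w_i z^i \in H^2 \ominus \Theta H^2$.
Then $h = \overline{\Theta} w$ has only negative frequencies, and so has $(\varphi - \Theta) h$.
Thus $\varphi h$ and~$w$ have the same coefficients at all frequencies $i \ge 0$.
Fix $k \in \Z$ and $\nu \in \{0,1\}$, and let $T = k - S_\nu$ or $T = S_\nu - k$.
Applying~\eqref{e:paving} to the complement of~$T$ gives $\sum_{i\in T,\, i\ge0} |w_i|^2 \ge \frac{9}{25} \|w\|^2$.
Moreover, $w_0 = \langle w, 1 - b\Theta\rangle$ yields $|w_0| \le \sqrt{1-b^2}\, \|w\| \le \frac{1}{500} \|w\|$.
Consequently,
\[
|w_0| \le \frac{1}{250} \Big(\sum_{i\in T,\, i\ge1} |w_i|^2\Big)^{1/2} \qquad (w \in H^2 \ominus \Theta H^2).
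\]
By the Riesz representation theorem, there is a sequence $(\gamma_i)_{i\ge1}$, supported on~$T$ and of norm at most~$\frac{1}{250}$, such that $1 - \sum_i \gamma_i z^i$ is orthogonal to all these~$w$.
This function lies in~$\Theta H^2$, and this remains true when the $\gamma_i$ are replaced by their real parts.
Then $c_i = \gamma_i \rho^i$ is both a right and a left relation, and it is supported on~$T$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Let $\rho$, $S_0$, $S_1$ be given by Lemma~\ref{l:partition}, and let $R$ be a constant as in Lemma~\ref{l:ample}\,(1) for both sets.

We first reserve some exponents for the sets~$E_j$ of Lemma~\ref{l:cancel}.
Fix an integer $L \ge 1$ with $\rho^L \le \frac12$.
There is a finite set $F \subseteq \Z$, with mutual distances at least~$L$, such that the $x^i$, $i \in F$, generate the group~$\Gamma$.
Indeed, any $d$ consecutive powers of~$x$ generate~$\Gamma$.
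A proper subgroup can thus be enlarged by a power with arbitrarily large exponent, and ascending chains of subgroups of~$\Gamma$ are finite.
Let $D$ be the set of elements of~$\Gamma$ with coordinates of modulus at most $120R$.
Choose $\ell$ such that every element of~$D$ is a sum of at most $\ell$ terms $\pm x^i$, $i \in F$, and let $J$ be given by Lemma~\ref{l:cancel} for $s = \#F$.
Choose integers $t_1, \ldots, t_J$ such that the sets $F + t_j$ are at distance at least~$L$ from each other, and put
\[
H = \bigcup_{j=1}^J (F + t_j)\,, \qquad G_j = (x^{i+t_j})_{i\in F}\,.
\]
Then $x^{t_j} D \subseteq D_j$.
None of these data depends on $n$ or~$p$.
We assume that $I_n$ contains $H$ and all~$t_j$, and we set $T_\nu = (S_\nu \cap I_n) \setminus H$.

Next we check that the rounding can be done without the exponents in~$H$.
Let $t \in \{t_1, \ldots, t_J\}$ and $\nu \in \{0,1\}$.
For each $k \in I_n$, Lemmas~\ref{l:ample} and~\ref{l:partition} give
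\begin{equation} \label{e:relation}
x^{k-t} = r_k + \sum_j c_{kj}\, x^{j-t}\,, \qquad \|r_k\| \le R\,, \quad \Big(\sum_j c_{kj}^2\Big)^{1/2} \le \frac{1}{250}\,,
\end{equation}
where $j$ runs through the elements of $S_\nu \setminus \{k\}$ between $t$ and~$k$, and $|c_{kj}| \le \rho^{|k-j|}/250$.
The elements of~$H$ have mutual distances at least~$L$, thus $\sum_{j\in H} |c_{kj}| \le \frac12$.
By induction on $|k-t|$, we obtain relations of the form~\eqref{e:relation} in which only $j \in T_\nu$ occur, with the bounds $2R$ and $\frac{1}{125}$ in place of $R$ and~$\frac{1}{250}$.
For this, it suffices to substitute in~\eqref{e:relation} the relations already obtained for $j \in H$, since $R + \frac12 \cdot 2R = 2R$ and $\frac{1}{250} + \frac12 \cdot \frac{1}{125} = \frac{1}{125}$.

Hence Proposition~\ref{p:round} applies to the vectors $x^{i-t}$, $i \in T_\nu$, ordered by increasing $|i-t|$, with $a_i = 1$, $\eta = \frac12$, and the odd integers as the prescribed coset.
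If $|y'_i| \le \frac{1}{10}$ for all $i \in T_\nu$, it provides odd integers~$\varepsilon_i$ with
\begin{equation} \label{e:signs}
\Big\|\sum_{i\in T_\nu} (\varepsilon_i - y'_i)\, x^{i-t}\Big\|_\infty < 240R
\end{equation}
and $|\varepsilon_i| < \frac{1}{10} + \frac{12}{5} + \frac12 = 3$.
Thus $\varepsilon_i = \pm1$.

Now we share the target between $T_0$ and~$T_1$.
After shifting the exponents, we have $p = \sum_{i\in I_n} y_i x^i$ in~$V$.
Let $\xi_\nu = \sum_{i\in T_\nu} y_i x^i$.
Choose $\zeta_0 \in \sum_{i\in T_0} x^i + 2\Gamma$ with $\|\zeta_0 - \xi_0\|_\infty \le 1$, and let
\[
\zeta_1 = p + \sum_{i\in H} x^i - \zeta_0\,.
\]
Since the coefficients of~$p$ are odd, we have $\zeta_1 \in \sum_{i\in T_1} x^i + 2\Gamma$.
Moreover,
\[
\zeta_1 - \xi_1 = \sum_{i\in H} (y_i+1)\, x^i - (\zeta_0 - \xi_0)
\]
is bounded independently of $n$ and~$p$.
Define
\[
X_\nu = \Big\{\tfrac12 \Big(\sum_{i\in T_\nu} \varepsilon_i x^i - \zeta_\nu\Big) \ \Big|\ \varepsilon_i = \pm1\Big\} \subseteq \Gamma\,, \qquad \Omega = Z\big(T_0, \tfrac{1}{60}\big) \cap Z\big(T_1, \tfrac{1}{60}\big)\,.
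\]
By Lemma~\ref{l:ample}\,(2), $\Omega$ contains any given bounded set when $n$ is large.
We can therefore assume that it contains the points $\zeta_\nu - \xi_\nu$ and the sets $E$ and~$2D_j$, and that $N \ge 4m$, in the notation of Lemma~\ref{l:cancel}.

For $\gamma \in \Gamma \cap \Omega$, we have
\[
\zeta_\nu + 2\gamma = \xi_\nu + (\zeta_\nu - \xi_\nu) + 2\gamma \in Z\big(T_\nu, \tfrac{1}{20} + \tfrac{3}{60}\big) = Z\big(T_\nu, \tfrac{1}{10}\big)\,.
\]
Then \eqref{e:signs}, with $t = t_j$, shows that $\gamma \in X_\nu + x^{t_j} D \subseteq X_\nu + D_j$.
By Lemma~\ref{l:cancel}, at least two elements of~$X_1$ lie in $-(X_0+E)$.
Each of them gives signs~$\varepsilon_i$, $i \in T_0 \cup T_1$, and a set $H' \subseteq H$ such that
\[
\sum_{i\in T_0\cup T_1} \varepsilon_i x^i + 2 \sum_{i\in H'} x^i = \zeta_0 + \zeta_1 = p + \sum_{i\in H} x^i\,.
\]
Putting $\varepsilon_i = 1$ on~$H'$ and $\varepsilon_i = -1$ on $H \setminus H'$, we get $\sum_{i\in I_n} \varepsilon_i x^i = p$ in~$V$.
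The two solutions differ on~$T_1$.
\end{proof}

If $p$ is a multiple of~$f$ obtained from~\eqref{e:mod2}, then we can take $y_i = 0$ for all~$i$.
As \eqref{e:mod2} is necessary for the existence of a Littlewood multiple of length~$n$, this answers the question of the introduction.

\begin{corollary} \label{c:Littlewood}
Every $f \in \Z[x]$ with $f(0) \ne 0$ and $M(f) \le 1+10^{-6}$ divides a Littlewood polynomial.
For all sufficiently large~$n$, it divides one of length~$n$ if and only if \eqref{e:mod2} holds.
\end{corollary}

\begin{corollary} \label{c:Lehmer}
The Mahler measures greater than~$1$ of integer polynomials are bounded away from~$1$ if and only if this is true for the irreducible factors of Littlewood polynomials.
If they are not, then Littlewood polynomials have non-cyclotomic irreducible factors of arbitrarily high multiplicity.
\end{corollary}

\begin{proof}
Apply Corollary~\ref{c:Littlewood} to $f^m$, where $f$ is irreducible and $1 < M(f)^m \le 1+10^{-6}$.
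\end{proof}

\begin{example}
For $f = (x-1)^m$, condition~\eqref{e:mod2} means that $n$ is divisible by a power of~$2$ greater than~$m$.
Every sufficiently large $n$ of this form is thus the length of a Littlewood polynomial with a zero of order at least~$m$ at~$1$.
This special case is known from the theory of spectral-null codes, see~\cite{FL}.
\end{example}

For Newman multiples, we take $p = 1 + x + \cdots + x^{n-1}$.
The size condition of Theorem~\ref{t:main} is then no longer automatic.

\begin{corollary} \label{c:Newman}
Let $f \in \Z[x]$ with $f(0) f(1) \ne 0$ and $M(f) \le 1+10^{-6}$.
If
\begin{equation} \label{e:Newman}
\sum_\alpha \frac{\big|1-|\alpha|^2\big|}{|1-\alpha|^2} < \frac{1}{400}\,,
\end{equation}
then $f$ divides a Newman polynomial.
Condition~\eqref{e:Newman} holds in particular when $|\alpha-1| \ge \frac{1}{20}$ for all roots with $|\alpha| \ne 1$.
\end{corollary}

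\begin{proof}
Let $W \subseteq \R^n$ be the space of sequences $(\lambda(x^i))_{0\le i<n}$, where $\lambda$ is a linear form on~$V$.
Let $y$ be the orthogonal projection of $(1, \ldots, 1)$ on~$W$.
Then $\sum_i y_i x^i = p$ in~$V$, and $\|y\|$ is the maximum of $\sum_i w_i$ over the unit vectors $w \in W$.

Write $w = w^- + w^0 + w^+$, according to the roots inside, on and outside the unit circle.
In the estimates below, $n \to \infty$ and the constants depend only on~$f$.
For some $\theta < 1$, we have $w^-_i = O(\theta^i \|w^-\|)$ and $w^+_i = O(\theta^{n-i} \|w^+\|)$.
Furthermore, $w^0_i = \sum_\zeta q_\zeta(i/n)\, \zeta^i$, where $\zeta$ runs through the distinct roots of modulus~$1$ and the $q_\zeta$ are polynomials of degree less than~$d$.
Riemann sums and partial summation give $\|w^0\|^2 = (1+o(1))\, n \sum_\zeta \int_0^1 |q_\zeta|^2$.
Hence each $w^0_i$ is $O(n^{-1/2} \|w^0\|)$, and so is $\sum_i w^0_i$, by partial summation and $f(1) \ne 0$.
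It follows that
\[
\|w\|^2 = (1+o(1))\, \big(\|w^-\|^2 + \|w^0\|^2 + \|w^+\|^2\big)\,.
\]
Let $\Theta_-$ be the Blaschke product whose zeros are the roots inside the circle.
When $w^-$ is continued by its recurrence, its generating function lies in $H^2 \ominus \Theta_- H^2$.
On this space, the evaluation at~$1$ has squared norm
\[
\lim_{r\to1-} \frac{1-|\Theta_-(r)|^2}{1-r^2} = \sum_{|\alpha|<1} \frac{1-|\alpha|^2}{|1-\alpha|^2}\,.
\]
Reversing $w^+$ leads in the same way to $\sum_{|\alpha|>1} (|\alpha|^2-1)/|1-\alpha|^2$.
By the Cauchy--Schwarz inequality, $\limsup \|y\|^2$ is at most the sum in~\eqref{e:Newman}.

For large~$n$, we have thus $|y_i| \le \frac{1}{20}$ for all~$i$.
Theorem~\ref{t:main} provides a Littlewood polynomial $P \ne p$ of length~$n$ with $P \equiv p \pmod f$.
Then $(p-P)/2$, divided by a power of~$x$, is a Newman multiple of~$f$.

The last assertion follows from $\sum_\alpha \big|1-|\alpha|^2\big| \le M(f)^2 - 1 + 2\log M(f) < 5 \cdot 10^{-6}$.
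\end{proof}

We finally explain why roots near~$1$ are a serious obstacle.
Let $\mathcal{S}$ be the set of algebraic integers~$\beta$ such that $\beta$ is conjugate to~$1/\beta$, no positive power of~$\beta$ is real, and $\beta$, $\overline{\beta}$ are exactly the conjugates of modulus greater than~$1$.
These are complex Salem numbers, for which Lehmer's problem is open.

\begin{proposition} \label{p:Salem}
If the question of Hare and Mossinghoff has a positive answer, then $\inf \{|\beta| \mid \beta \in \mathcal{S}\} > 1$.
\end{proposition}

\begin{proof}
Suppose that $\eta = \log|\beta|$ can be arbitrarily small for $\beta \in \mathcal{S}$, and let $Q = \lceil \eta^{-1/4} \rceil$.
By Dirichlet's theorem, there is some $1 \le j \le Q$ with $|\arg \beta^j| \le 2\pi/Q$.
Let $k = \lceil \eta^{-7/8}/j \rceil$ and $f = \prod_{\beta'} (x - \beta'^j)^k$, where $\beta'$ runs through the conjugates of~$\beta$.
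Then $f$ has no non-negative real root, and $M(f) = e^{2jk\eta}$ tends to~$1$ as $\eta \to 0$.

Assume that $f$ divides a Newman polynomial~$P$, and let $\rho = e^{-j\eta/2}$.
The function $P(\rho z)$ is $O(1/\eta)$ on the unit disc, and it has a zero of order at least~$k$ at $w = \beta^{-j}/\rho$, where $|w| = \rho$.
For $r = 1 - 1/Q$, we have $|1-\overline{w}r| = O(1/Q)$, hence
\[
1 - \Big|\frac{r-w}{1-\overline{w}r}\Big|^2 = \frac{(1-r^2)(1-\rho^2)}{|1-\overline{w}r|^2} \ge c\, Q j \eta
\]
with an absolute constant $c > 0$.
Since $Qjk\eta \ge \eta^{-1/8}$, the Schwarz lemma gives
\[
1 \le P(\rho r) = O\big(\eta^{-1} \exp(-c\, \eta^{-1/8}/2)\big)\,,
\]
which is impossible for small~$\eta$.
\end{proof}

\section{Conclusions}
A Mahler measure below an absolute constant forces the existence of Littlewood multiples, and for large lengths the only obstruction is the one modulo~$2$.
As a consequence, extending the theorem of~\cite{BDM} to all non-cyclotomic factors of Littlewood polynomials is as hard as Lehmer's problem itself.

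We have not tried to optimise the constants.
The best value of~$\sigma$ for Littlewood multiples lies between $1+10^{-6}$ and $1.884$.
It would be desirable to reach a value above Lehmer's number $1.17628\ldots$, so that the theorem applies to known non-cyclotomic polynomials.
This seems to require a much sharper form of Proposition~\ref{p:round}.
The best constant in Corollary~\ref{c:odd} lies between $1$ and~$107$.
We have also given no bound for the degree of the multiples, which has to take into account the order of~$x$ in~\eqref{e:mod2}.

The question of Hare and Mossinghoff remains open for the polynomials that violate~\eqref{e:Newman}.
In view of Proposition~\ref{p:Salem}, a more accessible problem is to find the exact condition on the roots near~$1$ under which a polynomial of small measure has a Newman multiple.

\end{document}
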